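\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist{noitemsep,topsep=4pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
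\DeclareMathOperator{\ad}{ad}
\let\epsilon\varepsilon

\begin{document}

\title{An exact non-explosion principle for branched rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for non-explosion of a generic branched rough differential equation (bRDE) with drift, at every H\"older regularity. To growth bounds on the coefficients, which need be neither radial nor isotropic, we associate an ordinary control system, and we show that the bRDE does not explode if this system is forward complete. The underlying estimate also extends the criteria of Ying \cite{Yin26}. Conversely, under a uniform bracket condition, every exploding trajectory of the control system is tracked by a solution of the given bRDE, driven by a suitable rough path. With two or more noise components, the bracket condition holds on an open and dense set of coefficients. Finally, we show by an example that the equivalence does not extend to all equations.
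\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Lyons' theory of rough paths \cite{Lyo98} gives a meaning to differential equations driven by signals of low regularity, once finitely many iterated integrals of the signal have been prescribed. If these integrals are not required to obey the chain rule, they are indexed by rooted trees, and one arrives at the branched rough paths of Gubinelli \cite{Gub10}. The local theory of the resulting equations is well understood. Global existence is more delicate, because the iterated integrals act on the solution through products of the coefficient and its derivatives.

This article is concerned with explosion for the bRDE
\begin{equation}\label{eq:rde}
  \dd Y_t = b(Y_t)\dd t + \sum_{i=1}^d \phi_i(Y_t)\dd \X^i_t, \qquad Y_t \in \R^m,
\end{equation}
where $\X$ is a $\gamma$-H\"older branched rough path, $\gamma\in(0,1]$ and $N=\lfloor 1/\gamma\rfloor$. Without drift and for $\gamma>\frac13$, Davie \cite[Section 6]{Dav08} found an integral test on radial bounds for $\phi$, and built an exploding equation whenever the test fails. Coefficients of linear growth were treated by Lejay \cite{Lej12} and by Bailleul and Catellier \cite{BC20}. Recently, Agabiti, Bonicelli and Zambotti \cite{ABZ26} obtained global bounds for all $\gamma$ when the elementary differentials of $\phi$ are Lipschitz, or suitably H\"older at the top level. For unbounded drifts, we refer to Riedel and Scheutzow \cite{RS17}, to Li and Ying \cite{LY25}, and to the Lyapunov approach of Duc and Jost \cite{DJ25}. Strongly damping drifts are studied in \cite{BCMW22,CG25}.

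The work closest to ours is that of Ying \cite{Yin26}. Its main theorem states that \eqref{eq:rde} does not explode if
\begin{equation}\label{eq:ying}
\begin{gathered}
  \langle x,b(x)\rangle \le |x|\,l(|x|),\qquad |b(x)|\le l(|x|)^{1+\kappa\gamma},\\
  |D^n\phi(x)|\le l(|x|)^{(\theta-n\kappa)\gamma}\qquad (0\le n\le N),
\end{gathered}
\end{equation}
where $l$ is non-decreasing, $\int^\infty \dd r/l(r)=\infty$, $\theta<1$ and $0\le\kappa<\frac1N$. Specially constructed equations show there that the exponent is essentially sharp when $\gamma=\frac1N$ and $\kappa=0$.

All of these criteria are sufficient conditions. Where they are known to be sharp, this means that \emph{some} equation just beyond the stated bounds explodes. Our aim is to decide whether a \emph{given} equation explodes for some $\gamma$-H\"older driver.

We measure the coefficients in a slowly varying family of norms $\|w\|_x=|A(x)^{-1}w|$. In these norms, $\phi$ and its derivatives are of size $\lambda(x)$, while $b$ and its derivatives are of size $\beta(x)\ge\lambda(x)^{1/\gamma}$. We compare \eqref{eq:rde} with the control system
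\begin{equation}\label{eq:control}
  \dot z_t = b(z_t)+\lambda(z_t)\,\beta(z_t)^{1-\gamma}A(z_t)\,u_t ,
\end{equation}
which we call \emph{complete} if no solution with a bounded measurable control $u$ in $\R^m$ becomes unbounded in finite time. We prove the following for every $\gamma\in(0,1]$.
\begin{enumerate}[label=(\arabic*)]
\item If \eqref{eq:control} is complete, then \eqref{eq:rde} does not explode (Theorem~\ref{thm:suff}).
\item Under a uniform bracket condition on $(b,\phi)$, the converse holds for this very equation. Thus \eqref{eq:rde} is non-explosive for all drivers \emph{if and only if} \eqref{eq:control} is complete, and this is in turn equivalent to a Lyapunov inequality (Theorem~\ref{thm:exact}).
\item For $d\ge2$ and any choice of $(A,\lambda,\beta)$, the bracket condition holds on an open and dense set of smooth pairs $(b,\phi)$ of the stated size. One may also fix the drift and vary only $\phi$, provided that $\beta$ is comparable to $\|b\|_x+\lambda^{1/\gamma}$ (Theorem~\ref{thm:generic}).
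\end{enumerate}

The drift enters \eqref{eq:control} unchanged, so its sign and its conserved quantities are taken into account. For instance, for integers $1\le j\le k$ with $k\ge2$, the oscillator $\ddot q=-q^{2k-1}+q^j\dot X$ is non-explosive for all $\gamma$-H\"older $X$ exactly when $j\le 1+\gamma(k-1)$. Its drift satisfies no bound of the form \eqref{eq:ying}. Within the class \eqref{eq:ying}, we find that $\theta\le1$ suffices for all $\kappa\in[0,1)$, and that $\theta>1$ leads to explosion for generic $\phi$, for every $\gamma$ and every such $\kappa$. We also show that the growth condition of \cite{BCMW22} is optimal, including its strict inequality.

We remark on two limitations. First, one might hope that for every equation some choice of $(A,\lambda,\beta)$ makes the criterion exact. This is false, as we show in Appendix~\ref{sec:degenerate}, and we do not characterize explosion for degenerate equations. Secondly, explosion is asserted for a suitably chosen driver, and we make no claim about almost sure explosion for random drivers.

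\subsection{Strategy}

Call the unit ball of $\|\cdot\|_x$ centred at $x$ a \emph{cell}. The solution needs a time of order at least $1/\beta$ to cross a cell. During this time the rough integral displaces it by at most a multiple of $\epsilon=\lambda\beta^{-\gamma}$. Spreading this displacement evenly over the time interval gives a speed $\epsilon\beta=\lambda\beta^{1-\gamma}$, which is the coefficient in \eqref{eq:control}. The idea of treating the rough integral as an additive forcing comes from \cite{LY25,Yin26}, and rescaling is used for a priori bounds in \cite{CG25}.

For the converse, we need the noise to produce a prescribed displacement of order $\epsilon$ in each cell. We use only loops, that is, drivers whose total increment is trivial up to level $N$. Infinitely many loops can be concatenated at the cost of a single constant in the H\"older norm. Where $\epsilon$ is small, a loop acts through the brackets of $b$ with $\phi$. Elsewhere, it acts through the brackets of order greater than $N$ of the elementary differentials. Rapid loops also drive Davie's examples \cite{Dav08}, and a non-commutativity condition plays a related role in the tail estimates of \cite{BGW26}.

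\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm and the induced operator norms, $\B$ for the closed unit ball of $\R^m$, and $\jb{x}=(1+|x|^2)^{1/2}$. The Lie bracket is $\ad_VW=[V,W]=DW\,V-DV\,W$. The notation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Throughout,
\[
  \mu:=(N+1)\gamma\in(1,1+\gamma].
\]

\section{Preliminaries}

\subsection{Branched rough paths and elementary differentials}

Let $\CT_N$ be the set of non-empty rooted trees with at most $N$ vertices, labelled by $\{1,\dots,d\}$. Let $\CF_N$ be the set of such forests, including the empty forest $\one$, and write $|f|$ for the number of vertices of $f$. We equip the span of $\CF_N$ with the Grossman--Larson product $\star$, discarding all forests with more than $N$ vertices. This product is associative and graded. For a tree $\tau$, the product $\tau\star f$ is the sum of the forest $\tau f$ and of the forests obtained by grafting $\tau$ onto one vertex of $f$.

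The span $\mathfrak g$ of $\CT_N$ is a Lie algebra. The group $G=\exp\mathfrak g$ is the step-$N$ Butcher group, a character being identified with the sum of forests weighted by its values divided by the symmetry factors (see \cite{Hof03,BCh19}). For $g=\sum_fg_ff\in G$ we set $|g|=\max_{f\ne\one}|g_f|^{1/|f|}$, so that $|g\star g'|\lesssim|g|+|g'|$. A $\gamma$-H\"older branched rough path, or \emph{driver}, is a path $\X:[0,T]\to G$ such that
\[
  \|\X\|_\gamma:=\sup_{s<t}\frac{|\X_{st}|}{|t-s|^\gamma}<\infty,\qquad \X_{st}:=\X_s^{-1}\star\X_t .
\]

For $\phi=(\phi_1,\dots,\phi_d)$ of class $C^N$, the elementary differentials are defined by
\[
  \phi_{\bullet_i}=\phi_i,\qquad \phi_{[\tau_1\cdots\tau_k]_i}=D^k\phi_i[\phi_{\tau_1},\dots,\phi_{\tau_k}],
\]
where $[f]_i$ is the tree obtained by attaching the forest $f$ to a root labelled $i$. We set $\phi_\one=\mathrm{id}$, and $\phi_f=0$ if $f$ contains at least two trees, and we extend $f\mapsto\phi_f$ linearly. The Leibniz rule gives
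\begin{equation}\label{eq:graft}
  D\phi_f\,\phi_\tau=\phi_{\tau\star f}\qquad\text{whenever }|\tau|+|f|\le N .
\end{equation}

We use Davie's notion of solution \cite{Dav08,Bai18}.

\begin{definition}
Let $b$ be Borel and locally bounded. A continuous path $Y:[0,\zeta)\to\R^m$, $\zeta\le T$, solves \eqref{eq:rde} if
\begin{equation}\label{eq:davie}
  R_{st}:=Y_t-\phi_{\X_{st}}(Y_s)-\int_s^tb(Y_r)\dd r=O(|t-s|^\mu)
\end{equation}
on compact subintervals of $[0,\zeta)$. It \emph{explodes} if it is unbounded.
\end{definition}

By the sewing estimate for the rough integral, a solution in the controlled sense of \cite{Gub10,Yin26} satisfies \eqref{eq:davie}. Whenever the equation is locally well posed, non-explosion therefore gives a unique global solution.

We call $\X$ \emph{piecewise exponential} if $\dot\X_t=\X_t\star\xi_t$ for a step function $\xi$ with values in $\mathfrak g$. Since $N\gamma\le1$, such a path is a driver, with $\|\X\|_\gamma$ bounded in terms of $T$ and $\sup|\xi|$. Since $\X_{st}=\one+\int_s^t\xi_r\dd r+O(|t-s|^2)$, equation \eqref{eq:rde} with smooth coefficients is then equivalent to the ODE
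\[
  \dot Y_t=b(Y_t)+\phi_{\xi_t}(Y_t).
\]
A \emph{loop} on $[0,h]$ is a piecewise exponential driver with $\X_{0h}=\one$.

\subsection{Gauges and rescaling}

The following definition is modelled on H\"ormander's slowly varying metrics \cite[Section 1.4]{Hor83}.

\begin{definition}\label{def:gauge}
A \emph{gauge} is a triple of locally Lipschitz maps $A:\R^m\to GL_m(\R)$ and $\lambda,\beta:\R^m\to(0,\infty)$, with $\beta\ge\lambda^{1/\gamma}$, which has the following property. Set
\[
  \|w\|_x=|A(x)^{-1}w|,\qquad B(x)=\{y:\|y-x\|_x\le1\}.
\]
Then there is $L\ge1$ such that, for all $x$, all $y\in B(x)$ and all $w\neq0$,
\[
  \frac{\|w\|_y}{\|w\|_x},\ \frac{\lambda(y)}{\lambda(x)},\ \frac{\beta(y)}{\beta(x)}\ \in\ [L^{-1},L].
\]
We call $B(x)$ the cell of $x$, and we write
\[
  \epsilon=\lambda\beta^{-\gamma}\le1,\qquad v=\epsilon\beta=\lambda\beta^{1-\gamma}.
\]
\end{definition}

Since $A$ is continuous, the union of the cells of the points of a bounded set is bounded. We also write $\|\cdot\|_x$ for the induced norms of multilinear maps. Let $\CS(\lambda)$ be the Fr\'echet space of smooth vector fields $V$ for which the seminorms
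\[
  \sup_{x}\ \lambda(x)^{-1}\|D^nV(x)\|_x,\qquad n=0,1,2,\dots,
\]
are finite, and define $\CS(\beta)$ in the same way. For example, if $A=\rho I$, then $V\in\CS(\lambda)$ means $|D^nV|\lesssim\lambda\rho^{1-n}$ for each $n$.

Given a point $x$ and a time $s$, we freeze $A,\lambda,\beta$ at their values at $x$ and set
\begin{equation}\label{eq:rescale}
\begin{aligned}
  \hat Y_r&=A^{-1}(Y_{s+r/\beta}-x), & \hat\X_{rr'}&=\mathrm{Dil}_\lambda\,\X_{s+r/\beta,\,s+r'/\beta},\\
  \hat b(y)&=\beta^{-1}A^{-1}b(x+Ay), & \hat\phi(y)&=\lambda^{-1}A^{-1}\phi(x+Ay),
\end{aligned}
\end{equation}
where $\mathrm{Dil}_\lambda f=\lambda^{|f|}f$. Then $\hat\phi_\tau(y)=\lambda^{-|\tau|}A^{-1}\phi_\tau(x+Ay)$. Hence $Y$ solves \eqref{eq:rde} if and only if $\hat Y$ solves the equation with data $(\hat b,\hat\phi,\hat\X)$. The cell $B(x)$ becomes $\B$, and on corresponding time intervals
\begin{equation}\label{eq:normscale}
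  \|\hat\X\|_\gamma=\epsilon(x)\,\|\X\|_\gamma .
\end{equation}
If $b\in\CS(\beta)$ and $\phi\in\CS(\lambda)^d$, then $\hat b$ and $\hat\phi$ are bounded in $C^\infty(\B)$ uniformly in $x$.

\section{A priori estimates}

\subsection{Estimates on the unit ball}

In this subsection we assume that
\[
  |b|\le\Lambda,\qquad |\phi_\tau|+|D\phi_\tau|\le\Lambda\qquad\text{on }\B,\text{ for all }\tau\in\CT_N .
\]
The constants $c,C>0$ depend only on $\Lambda$, $\gamma$ and $d$. That bounds on the elementary differentials suffice for an a priori estimate was proved in \cite{ABZ26}, by means of a combinatorial remainder formula. We need a local version with drift, and we derive it from the log-ODE method (cf.\ \cite{Bai15,Bai18}) and Davie's bisection argument.

\begin{lemma}\label{lem:euler}
If $|y|\le\frac12$ and $g,g'\in G$ satisfy $|g|,|g'|\le\omega\le c$, then $\phi_g(y)\in\B$ and
\[
  |\phi_{g'}(\phi_g(y))-\phi_{g\star g'}(y)|\le C\omega^{N+1}.
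\]
\end{lemma}

\begin{proof}
Write $\xi=\log g=\sum_\tau\xi_\tau\tau$, so that $|\xi_\tau|\lesssim\omega^{|\tau|}$. Let $z$ solve $\dot z=\phi_\xi(z)$ with $z_0=y$. For small $c$, the points $\phi_g(y)$ and $z_r$, $r\in[0,1]$, lie in $\B$. By \eqref{eq:graft}, for every $f\in\CF_N$,
\[
  \frac{\mathrm d}{\mathrm dr}\phi_f(z_r)
  =\phi_{\xi\star f}(z_r)+\sum_{|\tau|>N-|f|}\xi_\tau\,(D\phi_f\,\phi_\tau)(z_r)
  =\phi_{\xi\star f}(z_r)+O(\omega^{N+1-|f|}).
\]
Put $g_r=\exp((1-r)\xi)\star g'$. Then $\dot g_r=-\xi\star g_r$, and the coefficient of $f$ in $g_r$ is $O(\omega^{|f|})$. Hence the derivative of $r\mapsto\phi_{g_r}(z_r)$ is $O(\omega^{N+1})$, and so
\[
  \phi_{g'}(z_1)=\phi_{g\star g'}(y)+O(\omega^{N+1}).
\]
The case $g'=\one$ gives $z_1=\phi_g(y)+O(\omega^{N+1})$. The claim follows, since $\phi_{g'}$ has Lipschitz constant at most $C$ on $\B$.
\end{proof}

\begin{lemma}\label{lem:local}
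Let $Y$ be a solution with $Y_0=0$. Suppose that $h\le c$ and that $\omega:=\|\X\|_\gamma h^\gamma\le c$. Then, for all $t\le h$ at which $Y$ is defined,
\[
  |Y_t|<\tfrac12\qquad\text{and}\qquad\Big|Y_t-\int_0^tb(Y_r)\dd r\Big|\le C\omega .
\]
\end{lemma}

\begin{proof}
Let $t_*\le h$ be such that $|Y|\le\frac12$ on $[0,t_*]$. For $s<t$ in this interval write $\sigma=(t-s)/h\le1$, and let $S=\sup_{s<t}|R_{st}|/\sigma^\mu$, which is finite by \eqref{eq:davie}. Let $u$ be the midpoint of $[s,t]$, and put $y'=\phi_{\X_{su}}(Y_s)$ and $F=\phi_{\X_{ut}}-\mathrm{id}$. Then
\[
  R_{st}-R_{su}-R_{ut}=\big(F(Y_u)-F(y')\big)+\big(\phi_{\X_{ut}}(y')-\phi_{\X_{st}}(Y_s)\big).
\]
The map $F$ has Lipschitz constant at most $C\omega\sigma^\gamma$ on $\B$, and $|Y_u-y'|\le\Lambda h\sigma+|R_{su}|$. By Lemma~\ref{lem:euler} and $\mu\le1+\gamma$, the right hand side is bounded by
\[
  C\omega\sigma^\gamma(\sigma+S\sigma^\mu)+C\omega^{N+1}\sigma^\mu\le C\omega(1+S)\sigma^\mu .
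\]
Therefore $S\le2^{1-\mu}S+C\omega(1+S)$, which gives $S\le C\omega$ for small $c$. Taking $s=0$ in \eqref{eq:davie} yields the second estimate on $[0,t_*]$. It follows that $|Y|\le\Lambda h+C\omega<\frac12$ on $[0,t_*]$, and we conclude by continuity.
\end{proof}

\subsection{Comparison with a Lipschitz path}

From now on we fix a gauge. We consider the following bounds, for some constant $\Lambda$:
\begin{enumerate}[label=(R.\arabic*)]
\item\label{R1} $\|b(x)\|_x\le\Lambda\beta(x)$;
\item\label{R2} $\|\phi_\tau(x)\|_x+\|D\phi_\tau(x)\|_x\le\Lambda\lambda(x)^{|\tau|}$ for all $\tau\in\CT_N$.
\end{enumerate}
Every $\phi\in\CS(\lambda)^d$ satisfies \ref{R2} for some $\Lambda$.

\begin{proposition}\label{prop:shadow}
Let $Y$ be a solution on $[0,\zeta)$, and suppose that \ref{R1} and \ref{R2} hold on the cell $B(Y_t)$ for every $t$. Then there is a locally Lipschitz path $Z$ on $[0,\zeta)$, with $Z_0=Y_0$, such that
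\[
  \|Z_t-Y_t\|_{Y_t}\le L^{-1}\epsilon(Y_t),\qquad
  \|\dot Z_t-b(Y_t)\|_{Y_t}\le C(1+\|\X\|_\gamma)^{1/\gamma}\,v(Y_t),
\]
the first for every $t$ and the second for almost every $t$. The constant $C$ depends only on $\gamma,d,L,\Lambda$.
\end{proposition}

\begin{proof}
Let $h=c_0(1+\|\X\|_\gamma)^{-1/\gamma}$ with $c_0$ small. Set $t_0=0$ and, as long as $t_k<\zeta$, set $x_k=Y_{t_k}$ and $t_{k+1}=t_k+h/\beta(x_k)$. As $\beta(Y)$ is locally bounded, these times do not accumulate in $[0,\zeta)$.

Rescale at $(x_k,t_k)$ as in \eqref{eq:rescale}. The rescaled coefficients satisfy the bounds of the previous subsection uniformly in $k$, and $\|\hat\X\|_\gamma h^\gamma\le c_0^\gamma\epsilon(x_k)$ by \eqref{eq:normscale}. By Lemma~\ref{lem:local}, for $r\le h$ the path $\hat Y$ stays in $\B$, and
\[
  \eta_r:=\hat Y_r-\int_0^r\hat b(\hat Y_s)\dd s\qquad\text{satisfies}\qquad|\eta_r|\le Cc_0^\gamma\epsilon(x_k).
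\]
We define $Z$ on $[t_k,t_{k+1}]$ through its rescaling
\[
  \hat Z_r=\int_0^r\hat b(\hat Y_s)\dd s+\frac rh\,\eta_h ,
\]
omitting the last term if $t_{k+1}\ge\zeta$. Then $Z$ and $Y$ agree at every $t_k<\zeta$, so the pieces fit together. Undoing the scaling, we find on $[t_k,t_{k+1}]\cap[0,\zeta)$ that
\[
  \|Z-Y\|_{x_k}\le2Cc_0^\gamma\epsilon(x_k),\qquad\|\dot Z-b(Y)\|_{x_k}\le Cc_0^\gamma h^{-1}v(x_k).
\]
Since $Y_t\in B(x_k)$, we may replace $x_k$ by $Y_t$ at the cost of a power of $L$. It remains to take $c_0$ small enough.
\end{proof}

\section{Non-explosion of branched RDEs}

\subsection{Reduction to a control system}

\begin{theorem}\label{thm:suff}
Suppose that \ref{R1} and \ref{R2} hold on $\R^m$, and that $b$ is locally Lipschitz with $\|Db(x)\|_x\le\Lambda\beta(x)$ almost everywhere. If the control system \eqref{eq:control} is complete, then no solution of \eqref{eq:rde} explodes, for any $\gamma$-H\"older branched rough path.
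\end{theorem}

\begin{proof}
Let $Y$ be a solution on $[0,\zeta)$ and let $Z$ be given by Proposition~\ref{prop:shadow}. Then $Z_t\in B(Y_t)$ and $Y_t\in B(Z_t)$. Since cells are convex,
\[
  \|b(Y_t)-b(Z_t)\|_{Y_t}\lesssim\beta(Y_t)\epsilon(Y_t)=v(Y_t).
\]
Hence $\|\dot Z_t-b(Z_t)\|_{Z_t}\lesssim v(Z_t)$, which says that $Z$ solves \eqref{eq:control} with a bounded control. By completeness $Z$ is bounded on $[0,\zeta)$, and therefore so is $Y$.
\end{proof}

\subsection{Radial growth conditions}

We now explain how the two criteria of \cite{Yin26} follow from these estimates. The first assumes no regularity of $b$ or $l$, so we appeal directly to Proposition~\ref{prop:shadow}.

\begin{corollary}\label{cor:ying}
Let $l:\R_+\to(0,\infty)$ be non-decreasing with $\int^\infty\dd r/l(r)=\infty$. If \eqref{eq:ying} holds with $\theta\le1$ and $\kappa\in[0,1)$, then no solution of \eqref{eq:rde} explodes.
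\end{corollary}

\begin{proof}
As $l\ge l(0)>0$, we may take $\theta=1$ at the cost of a constant factor. The maps $\phi_\tau$ and $D\phi_\tau$ are sums of products of $|\tau|$ derivatives of $\phi$, of total order $|\tau|-1$ and $|\tau|$ respectively. Hence
\[
  |\phi_\tau|\lesssim l^{\kappa\gamma+|\tau|(1-\kappa)\gamma},\qquad|D\phi_\tau|\lesssim l^{|\tau|(1-\kappa)\gamma}.
\]
Put $l_k=1+l(2^{k+2})$, and consider the constant gauge
\[
  A=\rho I,\qquad\rho=l_k^{\kappa\gamma},\qquad\lambda=l_k^{(1-\kappa)\gamma},\qquad\beta=l_k .
\]
It has $\rho v=l_k$, and \ref{R1}, \ref{R2} hold on $\{|x|\le2^{k+2}\}$ with $\Lambda$ independent of $k$. Call $k$ good if $\rho\le2^{k-2}$. We have $\sum_k2^k/l_k=\infty$, and the indices which are not good contribute a finite amount because $\kappa\gamma<1$.

If $Y$ explodes, there are time intervals $I_k$ with disjoint interiors, for all large $k$, on which $|Y|$ passes from $2^k$ to $2^{k+1}$ while staying between these values. For good $k$, apply Proposition~\ref{prop:shadow} on $I_k$. Then $|Z-Y|\le\rho\epsilon\le2^{k-2}$, so the unit vectors $Z/|Z|$ and $Y/|Y|$ differ by at most $\epsilon$. Therefore
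\[
  \frac{\mathrm d}{\mathrm dt}|Z|\le l_k+\epsilon\,|b(Y)|+C\rho v\lesssim l_k .
\]
Since $|Z|$ increases by at least $2^{k-1}$ on $I_k$, we get $|I_k|\gtrsim2^k/l_k$. This contradicts $\sum_k|I_k|\le\zeta$.
\end{proof}

\begin{corollary}\label{cor:log}
Let $\ell(x)=\log(e+|x|^2)$. Suppose that $b$ is locally Lipschitz with $|Db|\lesssim\ell$, and that $|D\phi_\tau|\lesssim\ell^{\gamma|\tau|}$ for all $\tau\in\CT_N$. Then no solution of \eqref{eq:rde} explodes.
\end{corollary}

\begin{proof}
Integration gives $|b|\lesssim\jb{x}\ell$ and $|\phi_\tau|\lesssim\jb{x}\ell^{\gamma|\tau|}$. Apply Theorem~\ref{thm:suff} with $A=\frac12\jb{x}I$, $\lambda=\ell^\gamma$ and $\beta=\ell$. The solutions of \eqref{eq:control} satisfy $|\dot z|\lesssim\jb{z}\ell(z)$, so the system is complete.
\end{proof}

Corollary~\ref{cor:log} includes the case of Lipschitz elementary differentials, which was conjectured in \cite[Appendix B]{Yin26} and settled in \cite{ABZ26}. It also extends the scalar criterion of \cite[Section 4.3]{Yin26} to every dimension. There one assumes $|D\phi|\le(\log l)^\gamma$, and $|D^n\phi|\le l^{(1-n)\alpha}$ for $n=0,2,\dots,N$, with $1\le l(r)\lesssim1+r$. The powers of $l$ then cancel in each term of $D\phi_\tau$.

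\section{Necessity of the criterion}

In this section $b\in\CS(\beta)$ and $\phi\in\CS(\lambda)^d$.

\subsection{Steering by loops}

For a word $\bt=(\tau_1,\dots,\tau_k)$ with letters in $\CT_N$, we set
\[
  |\bt|=|\tau_1|+\dots+|\tau_k|,\qquad\phi^\bt=\ad_{\phi_{\tau_1}}\cdots\ad_{\phi_{\tau_{k-1}}}\phi_{\tau_k}.
\]
We consider the two finite families of vectors
\begin{align*}
  \CN_K(x)&=\big\{\lambda(x)^{-|\bt|}\phi^\bt(x):\ \bt\text{ has at most }K\text{ letters and }|\bt|>N\big\},\\
  \CD_K(x)&=\big\{\lambda(x)^{-1}\beta(x)^{-k}\ad_b^k\phi_i(x):\ 1\le k\le K,\ 1\le i\le d\big\}.
\end{align*}
Under the rescaling at $x$, they become the vectors $\hat\phi^\bt(0)$ and $\ad_{\hat b}^k\hat\phi_i(0)$. We say that a family $(V_j)$ \emph{$\delta$-spans} at $x$ if every $w\in\R^m$ can be written as $w=\sum_jc_jV_j$ with $\sum_j|c_j|\le\delta^{-1}\|w\|_x$. By duality, this means that $\max_j|\alpha(V_j)|\ge\delta$ for every covector $\alpha$ of dual norm one. In particular, if each $V_j$ is changed by at most $\delta/2$ in norm, the new family $\delta/2$-spans.

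\begin{assumption}\label{as:bracket}
There exist $K\in\mathbb N$ and $\delta>0$ such that:
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} for every $\epsilon_0>0$, the family $\CN_K(x)$ $\delta$-spans at all sufficiently large $x$ with $\epsilon(x)\ge\epsilon_0$;
\item\label{H2} the family $\CD_K(x)$ $\delta$-spans at all sufficiently large $x$ with $\epsilon(x)\le\delta$.
\end{enumerate}
\end{assumption}

Note that \ref{H1} is vacuous if $\epsilon(x)\to0$ at infinity, and \ref{H2} may be ignored if $\epsilon$ is bounded below. In the next lemma we work in the coordinates \eqref{eq:rescale} at $x$, we write $\epsilon=\epsilon(x)$, and $\Phi$ denotes the flow of $\hat b$.

\begin{lemma}\label{lem:steer}
Suppose that Assumption~\ref{as:bracket} holds, and let $Q\ge1$. For every sufficiently small $h>0$ there exist $M,r_0<\infty$ with the following property. If $|x|\ge r_0$ and $|w|\le Qh\epsilon$, then there is a loop $\hat\X$ on $[0,h]$ with $\|\hat\X\|_\gamma\le M\epsilon$, for which the solution $\hat Y$ started at $0$ stays in $\B$ and satisfies
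\[
  |\hat Y_h-\Phi_h(0)-w|\le h\epsilon .
\]
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $x$, $w$, $Q$ or $h$. The constants $C_h$ may depend on $h$.

\smallskip\noindent\emph{Step 1: brackets with the drift.}
Suppose that $\CD_K(x)$ $\delta$-spans, and write
\[
  w=\sum_{i=1}^d\sum_{k=0}^{K-1}c_{ik}\ad_{\hat b}^{k+1}\hat\phi_i(0),\qquad\sum_{i,k}|c_{ik}|\le|w|/\delta .
\]
Fix continuous piecewise linear functions $\psi_{ik}$ on $\R$, supported in $[\frac{i-1}d,\frac id]$, such that $\int\psi_{ik}(t)\,t^j/j!\dd t=\mathbf 1_{\{j=k\}}$ for $0\le j,k<K$. They exist because the moment functionals are linearly independent on every interval. Set
\[
  X^i_t=-\sum_{k=0}^{K-1}c_{ik}\,h^{-k-1}\psi_{ik}(t/h),
\]
and let $\hat\X$ be the piecewise exponential driver with $\xi_t=\sum_i\dot X^i_t\,\bullet_i$. The coordinates move one after another and each returns to zero, so $\hat\X$ is a loop. Moreover, $\sup|\dot X|$ and $\|\hat\X\|_\gamma$ are at most $C_h|w|$.

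Let $J_t=D\Phi_t(0)$. For every smooth vector field $V$,
\begin{equation}\label{eq:pull}
  \frac{\mathrm d}{\mathrm dt}\,J_t^{-1}V(\Phi_t(0))=J_t^{-1}\ad_{\hat b}V(\Phi_t(0)).
\end{equation}
If $h$ and $C_h|w|$ are small, then $\hat Y$ stays in $\B$. Linearizing the ODE around $\Phi_t(0)$ and integrating by parts, we obtain
\begin{align*}
  \hat Y_h-\Phi_h(0)&=J_h\sum_i\int_0^hJ_t^{-1}\hat\phi_i(\Phi_t(0))\,\dot X^i_t\dd t+O(\sup|\dot X|^2)\\
  &=-J_h\sum_i\int_0^h\Big(\sum_{j=0}^{K-1}\frac{t^j}{j!}\ad_{\hat b}^{j+1}\hat\phi_i(0)+O(t^K)\Big)X^i_t\dd t+O(\sup|\dot X|^2).
\end{align*}
By the choice of $\psi_{ik}$, the polynomial part contributes exactly $J_hw$. The term $O(t^K)$ contributes $O(h|w|)$, because $|X_t|\le Ch^{-K}|w|$. As $J_h=I+O(h)$, we conclude that
\begin{equation}\label{eq:step1}
  |\hat Y_h-\Phi_h(0)-w|\le Ch|w|+C_h|w|^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: brackets of the noise.}
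Suppose that $\CN_K(x)$ $\delta$-spans, and write $w=\sum_\bt c_\bt\hat\phi^\bt(0)$ with $\sum_\bt|c_\bt|\le|w|/\delta$. Define finite products of exponentials by
\[
  W_{(\tau)}(s)=\exp(s\tau),\qquad
  W_{(\tau,\bt)}(s)=\exp(s\tau)\star W_\bt(s)\star\exp(-s\tau)\star W_\bt(s)^{-1}.
\]
By induction, $W_\bt(s)-\one$ involves only forests with at least $|\bt|$ vertices. Thus $W_\bt(s)=\one$ in $G$ when $|\bt|>N$.

To each factor $\exp(\pm s\tau)$ associate the flow of $\hat\phi_\tau$ at time $\pm s$. If $\bt$ has $k$ letters, the classical commutator formula shows that running the flows of $W_\bt(s)^{\pm1}$ from left to right gives the map
\[
  y\mapsto y\pm s^k\hat\phi^\bt(y)+O(s^{k+1}),
\]
uniformly for $|y|\le\frac12$ and small $s$. Take $s=|c_\bt|^{1/k}$ and the sign of $c_\bt$, and run these maps for all $\bt$ in turn. This uses a bounded number of flows. If $|w|$ is small, the resulting path from $0$ stays within distance $C|w|^{1/K}$ of the origin, and it ends at $w+O(|w|^{1+1/K})$.

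Let $\hat\X$ run through the corresponding exponentials, allotting equal time to each, during an interval $[0,h']$ with $h'\le h$. Let it be constant on $[h',h]$. This is a loop, and its H\"older norm is bounded by a constant depending on $h'$ but not on $x$ or $w$. By Gr\"onwall's inequality, the drift changes the position at time $h'$ by $O(h')$. Furthermore, $\Phi_{h-h'}(y)=\Phi_h(0)+y+O(h|y|+h')$ for small $y$. Hence $\hat Y$ stays in $\B$, and
\begin{equation}\label{eq:step2}
  |\hat Y_h-\Phi_h(0)-w|\le C\big(|w|^{1+1/K}+h|w|\big)+Ch' .
\end{equation}

\smallskip\noindent\emph{Step 3: choice of the constants.}
Since $|w|\le Qh\epsilon\le Qh$, for all sufficiently small $h$ we have
\[
  C\big(|w|^{1+1/K}+h|w|\big)\le CQ\big((Qh)^{1/K}+h\big)\,h\epsilon\le h\epsilon/2 .
\]
Fix such an $h$. Next, choose $\epsilon_0\le\delta$ so small that, whenever $\epsilon\le\epsilon_0$, the quantity $C_h|w|$ is small enough for Step~1 and $C_h|w|^2\le h\epsilon/2$. Finally, choose $r_0$ so that \ref{H1}, with this $\epsilon_0$, and \ref{H2} apply for $|x|\ge r_0$.

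If $\epsilon\le\epsilon_0$, we use \eqref{eq:step1}, and then $\|\hat\X\|_\gamma\le C_hQh\epsilon$. If $\epsilon>\epsilon_0$, we use \eqref{eq:step2} with a fixed $h'$ such that $Ch'\le h\epsilon_0/2$. In that case $\|\hat\X\|_\gamma$ is bounded by a constant $M'$, and $M'\le(M'/\epsilon_0)\,\epsilon$.
\end{proof}

\subsection{The exact criterion}

We use the following converse Lyapunov theorem of Angeli and Sontag \cite[Theorem 2]{AS99}. Let $f$ be locally Lipschitz, and let the controls take values in a compact set $\Omega$. Then the system $\dot z=f(z,u)$ on $\R^m$ is forward complete if and only if there is a smooth proper function $V\ge0$ such that $DV(x)f(x,u)\le V(x)$ for all $x\in\R^m$ and $u\in\Omega$.

\begin{theorem}\label{thm:exact}
Let $b\in\CS(\beta)$ and $\phi\in\CS(\lambda)^d$ satisfy Assumption~\ref{as:bracket}. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
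\item No solution of \eqref{eq:rde} explodes, for any $\gamma$-H\"older branched rough path.
\item The control system \eqref{eq:control} is complete.
\item For every $U>0$ there is a smooth proper function $V:\R^m\to[0,\infty)$ with
\[
  DV\,b+U\lambda\beta^{1-\gamma}\,|DV\,A|\le V .
\]
\end{enumerate}
If these conditions fail, the exploding solution can be chosen to avoid any prescribed compact set.
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) is the result just quoted, with $\Omega=U\B$. Theorem~\ref{thm:suff} shows that (ii) implies (i).

Suppose that (ii) fails. Then there is a solution $z$ of \eqref{eq:control} on an interval $[0,\zeta)$ with $\zeta<\infty$, $|u|\le U$ and $|z_t|\to\infty$ as $t\uparrow\zeta$. Apply Lemma~\ref{lem:steer} with $Q=2L^3(1+U)$ and with $h\le L^{-4}$ small. Choose $t_0<\zeta$ so late that $z_t$, for $t\ge t_0$, lies in no cell $B(x)$ with $|x|\le r_0$. Put $x_0=z_{t_0}$. We construct times $t_k<\zeta$ and points $x_k$ such that
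\begin{equation}\label{eq:track}
  \|z_{t_k}-x_k\|_{x_k}\le L^3h\,\epsilon(x_k),
\end{equation}
together with loops on $[t_k,t_{k+1}]$ which steer \eqref{eq:rde} from $x_k$ to $x_{k+1}$. Note that, by \eqref{eq:track}, each of $x_k$ and $z_{t_k}$ lies in the cell of the other. In particular $|x_k|>r_0$.

Given $t_k$ and $x_k$, set $t_{k+1}=t_k+h/\beta(x_k)$, and rescale at $(x_k,t_k)$. Write $\epsilon=\epsilon(x_k)$. The rescaled trajectory satisfies $|\hat z_0|\le L^3h\epsilon$ and, as long as it stays in $\B$,
\[
  \Big|\frac{\mathrm d}{\mathrm dr}\hat z_r-\hat b(\hat z_r)\Big|\le L^3U\epsilon .
\]
For $h$ small, independently of $k$, it therefore stays in $\B$ up to time $h$. This forces $t_{k+1}<\zeta$. By Gr\"onwall's inequality, the vector $w=\hat z_h-\Phi_h(0)$ satisfies
\[
  |w|\le e^{Ch}L^3(1+U)\,h\epsilon\le Qh\epsilon .
\]
Lemma~\ref{lem:steer} and \eqref{eq:normscale} now give a loop on $[t_k,t_{k+1}]$ of H\"older norm at most $M$. It steers \eqref{eq:rde}, within $B(x_k)$, from $x_k$ to a point $x_{k+1}$ with $\|z_{t_{k+1}}-x_{k+1}\|_{x_k}\le h\epsilon$. Since $x_{k+1}\in B(x_k)$, Definition~\ref{def:gauge} yields \eqref{eq:track} for $k+1$.

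We claim that $t_k\to\zeta$. Otherwise the points $z_{t_k}$, and hence the points $x_k$, would be bounded. The steps $h/\beta(x_k)$ would then be bounded below, which is impossible. Thus $|z_{t_k}|\to\infty$, and consequently $|x_k|\to\infty$.

Let $\X$ be the concatenation of the loops, so that $\X_{t_k}=\one$ for all $k$, and set $\X_\zeta=\one$. If $s\in[t_j,t_{j+1}]$ and $t\in[t_k,t_{k+1}]$ with $j<k$, then
\[
  \X_{st}=\X_{st_{j+1}}\star\X_{t_kt},\qquad\X_{s\zeta}=\X_{st_{j+1}} .
\]
Hence $\|\X\|_\gamma\lesssim M$ on the closed interval $[t_0,\zeta]$. The concatenated path $Y$ solves \eqref{eq:rde} on $[t_0,\zeta)$ and passes through all the points $x_k$, so it explodes. After a shift of time, this shows that (i) fails. Since $Y$ stays in the cells $B(x_k)$, the last assertion follows by increasing $r_0$.
\end{proof}

\subsection{Generic coefficients}

Generic pairs of vector fields are known to be bracket generating \cite{Lob72}. We need a version which is uniform over infinitely many cells. To obtain it, we perturb the coefficients in finitely many stages, following the scheme that Donaldson \cite{Don96} introduced for uniform transversality.

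Put $n=N+2m$. To three vector fields $(V_0,V_1,V_2)$ we associate the two families
\begin{equation}\label{eq:families}
  \{\ad_{V_1}^kV_2,\ \ad_{V_2}^kV_1:\ N\le k\le n\},\qquad\{\ad_{V_0}^kV_1:\ 1\le k\le n\}.
\end{equation}
The following local statement is proved in Appendix~\ref{sec:transversal}. In it, spanning refers to the Euclidean norm.

\begin{lemma}\label{lem:transversal}
Let $\mathcal K$ be a bounded subset of $C^\infty(\B;\R^m)^3$, and let $\eta,\nu>0$. There exists $\delta>0$ with the following property. To each triple in $\mathcal K$ one can add polynomial vector fields of degree at most $n$, with coefficients bounded by $\eta$, so that both families \eqref{eq:families} $\delta$-span at every point of $\frac12\B$. One can also leave $V_0$ unchanged, if the second family is only required to $\delta$-span at the points where $|V_0|\ge\nu$.
\end{lemma}

\begin{theorem}\label{thm:generic}
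Fix any gauge and let $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item The equivalence of Theorem~\ref{thm:exact} holds for all $(b,\phi)$ in an open and dense subset of $\CS(\beta)\times\CS(\lambda)^d$.
\item Let $b\in\CS(\beta)$ satisfy $\beta(x)\lesssim\|b(x)\|_x+\lambda(x)^{1/\gamma}$. Then the equivalence holds for all $\phi$ in an open and dense subset of $\CS(\lambda)^d$. In particular, completeness of \eqref{eq:control} is necessary and sufficient for \eqref{eq:rde} to be non-explosive for all drivers and all $\phi$ satisfying \ref{R2} with some $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Form the families \eqref{eq:families} for $(V_0,V_1,V_2)=(b,\phi_1,\phi_2)$, normalized as in the definitions of $\CN_K(x)$ and $\CD_K(x)$. For $K=n+1$, they are subfamilies of $\CN_K(x)$ and $\CD_K(x)$ respectively.

For (a), let $\mathcal G$ be the set of pairs for which, for some $\delta>0$, both families $\delta$-span at every $x\in\R^m$. For (b), the hypothesis on $b$ provides $\nu_0>0$ such that $\|b(x)\|_x\ge\nu_0\beta(x)$ whenever $\epsilon(x)\le\nu_0$. In this case we let $\mathcal G$ be the set of $\phi$ for which, for some $\delta>0$, the first family $\delta$-spans everywhere and the second $\delta$-spans wherever $\|b\|_x\ge\nu_0\beta$.

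In both cases Assumption~\ref{as:bracket} holds on $\mathcal G$. The normalized brackets depend continuously on the coefficients, uniformly in $x$, so $\mathcal G$ is open. It remains to show that it is dense.

Let $r=1/(4L^2)$. Choose a maximal family of points $(x_j)$ such that the balls $\{y:\|y-x_j\|_{x_j}\le r\}$ are disjoint. This family is countable. For any $x$, the ball $\{y:\|y-x\|_x\le r\}$ meets one of these balls, and then $\|x-x_j\|_{x_j}\le r+L^2r\le\frac12$. Hence the half-cells $\{y:\|y-x_j\|_{x_j}\le\frac12\}$ cover $\R^m$. If two cells meet, their norms agree up to a factor $L^2$. By comparing volumes, each $B(x_j)$ therefore meets a bounded number of the other cells $B(x_i)$. We can thus split the indices into finitely many classes $I_1,\dots,I_q$, so that the cells within each class are disjoint.

Fix a smooth cut-off $\chi$ which is supported in the interior of $\B$ and equals $1$ near $\frac12\B$. We treat the classes one at a time. At stage $p$, the rescalings of the current triple $(b,\phi_1,\phi_2)$ at the points $x_j$, $j\in I_p$, form a bounded subset of $C^\infty(\B;\R^m)^3$. Apply Lemma~\ref{lem:transversal} with a parameter $\eta_p$, and in case (b) with $\nu=\nu_0/L^2$ and $V_0$ unchanged. This gives polynomial fields $P^j_0,P^j_1,P^j_2$. For $i=1,2$ we add to $\phi_i$ the vector field
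\[
  y\mapsto\sum_{j\in I_p}\lambda(x_j)\,A(x_j)\,(\chi P^j_i)\big(A(x_j)^{-1}(y-x_j)\big).
\]
In case (a) we modify $b$ in the same way, using $P^j_0$ and $\beta(x_j)$.

The summands have disjoint supports, so each seminorm of the perturbation is $O(\eta_p)$. By Definition~\ref{def:gauge}, spanning in the coordinates at $x_j$ implies spanning at the corresponding point of $B(x_j)$, with a loss of a fixed power of $L$. Hence, after stage $p$, the required spanning holds on all half-cells of the class $I_p$, with a common constant $\delta_p>0$. We choose each $\eta_p$ so small that the spanning constants obtained at the earlier stages are at most halved. After $q$ stages we reach an element of $\mathcal G$. As the $\eta_p$ can be taken arbitrarily small, it lies in any prescribed neighbourhood of the original coefficients.

The last assertion of (b) follows from Theorem~\ref{thm:suff} and from $\mathcal G\ne\emptyset$.
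\end{proof}

We remark that only trees with a single vertex occur in \eqref{eq:families}. For coefficients in $\mathcal G$, the exploding driver can therefore be taken to be weakly geometric, and the criterion is the same for geometric and for branched rough paths.

\subsection{Examples}

We begin with two explicit equations.

\begin{example}[Anharmonic oscillator]
Let $k\ge2$ and $1\le j\le k$ be integers, let $d=1$, and consider
\[
  \dd q_t=p_t\dd t,\qquad\dd p_t=-q_t^{2k-1}\dd t+q_t^{\,j}\dd\X_t .
\]
\emph{This equation is non-explosive for all $\gamma$-H\"older drivers if and only if $j\le1+\gamma(k-1)$.}

To see this, let $H=\frac12p^2+\frac1{2k}q^{2k}$ and $E=(1+H)^{1/(2k)}$. For small $c>0$,
\[
  A=c\operatorname{diag}(E,E^k),\qquad\lambda=E^{j-k},\qquad\beta=E^{k-1}
\]
is a gauge, with $b\in\CS(\beta)$, $\phi\in\CS(\lambda)$ and $\epsilon\to0$ at infinity. So only \ref{H2} has to be checked. Both $b$ and $\phi$ are homogeneous under $(q,p)\mapsto(sq,s^kp)$. By homogeneity and compactness, it suffices to show that the brackets $\ad_b^i\phi$, $i\ge1$, span $\R^2$ at each point of $\{H=1\}$.

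Suppose that a covector annihilates all of them at such a point. Transport it along the periodic orbit $(q_t,p_t)$ through this point by the adjoint equation. Its components $(\alpha^q_t,\alpha^p_t)$ satisfy $\dot\alpha^p=-\alpha^q$. By \eqref{eq:pull} and analyticity, $\alpha^p_tq_t^{\,j}$ is constant in $t$. Since $q_t$ has zeros and these are isolated, $\alpha^p\equiv0$, and so the covector vanishes.

Finally, the drift preserves $H$, and $|DH\,A|\asymp E^{2k}$ for large $E$. The largest value of $\dot E$ in \eqref{eq:control} with $|u|\le1$ is therefore comparable to $vE$, where $v=E^{j-1-\gamma(k-1)}$. The control system is complete exactly when this exponent is non-positive.
\end{example}

\begin{example}[Logarithmically superlinear noise]
Let $m=d\ge2$, $a\ge0$ and $\ell(x)=\log(e+|x|^2)$. \emph{The equation $\dd Y_t=\jb{Y_t}\ell(Y_t)^a\dd\X_t$ is non-explosive for all $\gamma$-H\"older drivers if and only if $a\le\gamma$.} In particular, the power of the logarithm in Corollary~\ref{cor:log} is optimal.

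Take $A=\frac12\jb{x}I$, $\lambda=\ell^a$ and $\beta=\lambda^{1/\gamma}$, so that $\epsilon=1$. As $|x|\to\infty$, the fields $y\mapsto\phi_i(|x|y)/(|x|\lambda(x))$ converge smoothly, near the unit sphere, to $e_i=|y|\partial_i$. For $i\ne j$ one computes
\[
  [e_i,e_j]=y_i\partial_j-y_j\partial_i,\qquad\ad_{e_i}^2e_j=e_j .
\]
Thus $\ad_{e_i}^{2N}e_j=e_j$, which gives \ref{H1}. The control system has maximal radial speed comparable to $r(\log r)^{a/\gamma}$, so it is complete exactly when $a\le\gamma$.
\end{example}

The next two examples use Theorem~\ref{thm:generic}(b), with any $d\ge2$.

\begin{example}[The class \eqref{eq:ying}]
Let $m=2$, $\kappa\in[0,1)$ and $\theta>1$, and let $b(x)=\jb{x}^{\kappa\gamma}(-x_2,x_1)$. This drift satisfies \eqref{eq:ying} with $l(r)=\jb{r}$. Take
\[
  A=\tfrac12\jb{x}^{\kappa\gamma}I,\qquad\lambda=\jb{x}^{(\theta-\kappa)\gamma},\qquad\beta=\jb{x}+\lambda^{1/\gamma}.
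\]
Then $\CS(\lambda)$ consists of the fields with $|D^n\phi|\lesssim\jb{x}^{(\theta-n\kappa)\gamma}$ for every $n$. A radial control produces a radial speed of order at least $r^{1+(\theta-1)\gamma}$, so \eqref{eq:control} is not complete. Hence every $\phi$ in an open and dense subset of $\CS(\lambda)^d$ explodes for some driver. Constant factors in $\phi$ can be absorbed by dilating the driver. The range $\theta\le1$ in Corollary~\ref{cor:ying} is therefore optimal for every $\gamma$ and $\kappa$.
\end{example}

\begin{example}[Damping]
Let $k>1$, let $b$ be smooth with $b(x)=-|x|^{k-1}x$ for $|x|\ge1$, and suppose that $|D^n\phi|\lesssim\jb{x}^{a-n}$ for every $n$. It is shown in \cite{BCMW22} that the damping controls the noise if $1\le a<1+\gamma(k-1)$. Take
\[
  A=\tfrac12\jb{x}I,\qquad\lambda=\jb{x}^{a-1},\qquad\beta=\jb{x}^{k-1}+\lambda^{1/\gamma}.
\]
If $a<1+\gamma(k-1)$, then $v=o(|x|^{k-1})$ and \eqref{eq:control} is complete. If $a\ge1+\gamma(k-1)$, then $v\gtrsim|x|^{k-1}$, and a large radial control gives $\frac{\mathrm d}{\mathrm dt}|z|\ge|z|^k$. In this range, which includes the endpoint, a generic $\phi$ explodes for some driver. The exploding solution can be kept outside the unit ball, so the values of $b$ there play no role.
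\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:transversal}}\label{sec:transversal}

We first show that, for a fixed smooth triple, almost every polynomial perturbation makes the families \eqref{eq:families} span at every point of $\frac12\B$. The values of these families at $y$ depend only on the $n$-jets of the three fields at $y$. We claim that, in the space of pairs consisting of a point $y$ and three $n$-jets, the set where spanning fails is contained in a finite union of submanifolds of codimension greater than $m$.

If $V(y)\ne0$, then $\ad_V^kW(y)$ equals $D^kW(y)[V(y),\dots,V(y)]$ plus terms involving only lower derivatives of $W$. Hence the linear map which sends the $n$-jet of $W$ to $(\ad_V^kW(y))_{0\le k\le n}$ is onto. Moreover, the $m\times q$ matrices of rank less than $m$ form a finite union of submanifolds of codimension at least $q-m+1$, which exceeds $m$ when $q\ge2m$. Taking preimages under a submersion proves the claim for the first family on the open sets $\{V_1(y)\ne0\}$ and $\{V_2(y)\neq0\}$, and for the second family on $\{V_0(y)\ne0\}$.

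Two sets remain. The set $\{V_1(y)=V_2(y)=0\}$ has codimension $2m$. On the subspace $\{V_0(y)=0\}$, which has codimension $m$, we have
\[
  \ad_{V_0}^kV_1(y)=(-DV_0(y))^kV_1(y).
\]
The determinant of these vectors for $k=1,\dots,m$ is a non-zero polynomial in $DV_0(y)$ and $V_1(y)$. Its zero set adds at least one to the codimension. This proves the claim.

Let $\mathcal P$ be the space of triples of polynomial fields of degree at most $n$. The map which sends $(y,P)$ to $y$ together with the jets at $y$ of the perturbed fields is a diffeomorphism. Hence the pairs $(y,P)$ for which spanning fails lie in a finite union of submanifolds of dimension less than $\dim\mathcal P$. Their projection to $\mathcal P$ is a null set, as required.

If $V_0$ is to be left unchanged, we run the same argument with the jets of $V_1$ and $V_2$ only, and we consider the second family only over the open set $\{y:V_0(y)\ne0\}$. We find that, for almost every perturbation, the first family spans on $\frac12\B$ and the second spans at all points of $\frac12\B$ where $V_0\ne0$.

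It remains to make the constant uniform. The closure of $\mathcal K$ in $C^\infty(\B;\R^m)^3$ is compact. For each triple in this closure, choose a perturbation as above with coefficients bounded by $\eta$. By compactness of $\frac12\B$, the perturbed families $2\delta'$-span there for some $\delta'>0$. In the variant with $V_0$ unchanged, we apply this to the second family on the compact set $\frac12\B\cap\{|V_0|\ge\nu/2\}$. The same perturbation then works, with constant $\delta'$, for all triples in a neighbourhood of the given one. Finitely many of these neighbourhoods cover $\mathcal K$, and we let $\delta$ be the smallest of the corresponding constants. \qed

\section{A degenerate equation}\label{sec:degenerate}

We close by showing that the equivalence in Theorem~\ref{thm:exact} does not extend to all equations, even if the gauge may be chosen freely.

\begin{proposition}
Let $\gamma<1$. No solution of
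\[
  \dd Y^1_t=\dd\X^1_t,\qquad\dd Y^2_t=e^{Y^1_t}\,Y^2_t\dd\X^2_t
\]
explodes, for any driver. However, the control system \eqref{eq:control} is incomplete for every gauge in which \ref{R2} holds.
\end{proposition}

\begin{proof}
The first component of $\phi_\tau$ vanishes unless $\tau=\bullet_1$. By \eqref{eq:davie}, $Y^1$ therefore has the same increments as the first path component of $\X$, and so it is bounded. We may thus replace $e^{x_1}$ by a compactly supported smooth function of $x_1$ without affecting $Y$. The new coefficient belongs to $\CS(\lambda)^2$ for the gauge $A=\operatorname{diag}(1,\frac12\jb{x_2})$, $\lambda=\beta=1$. The corresponding control system has linear growth, so $Y$ is bounded by Theorem~\ref{thm:suff}.

Now take any gauge in which the original coefficient satisfies \ref{R2}. The matrix $D\phi_2(x)$ has the eigenvalue $e^{x_1}$, so $e^{x_1}\lesssim\lambda(x)$. Also $\|(1,0)\|_x=\|\phi_1(x)\|_x\lesssim\lambda(x)$. Let $z_t=(y_t,0)$, where $\dot y=e^{(1/\gamma-1)y}$. Then
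\[
  \|\dot z_t\|_{z_t}\lesssim\lambda(z_t)^{1/\gamma}\le v(z_t).
\]
Hence $z$ solves \eqref{eq:control} with a bounded control, and it becomes unbounded in finite time.
\end{proof}

\end{document}
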